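\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{example}[equation]{Example}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title{Zero-free regions and the genus distribution of random subcubic outerplanar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The genus distribution of a graph counts its $2$-cell embeddings on each orientable surface. It was long conjectured to be log-concave, but this fails even for $2$-connected outerplanar graphs of maximum degree three. Chen and Yang asked what happens for a uniformly random graph in this class.

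We answer their question: with probability tending to one, the genus distribution is strictly log-concave over its whole range, from genus zero to the maximum genus. This follows from a deterministic condition on the weak dual of the graph. The proof rests on three zero-free regions for the genus polynomial, and on a log-concavity criterion that reaches the extreme coefficients of a polynomial.
\end{abstract}

\section{Introduction}

\subsection{Background}

A $2$-cell embedding of a connected graph $G$ on an oriented surface is specified by a rotation system, that is, by a cyclic order of the half-edges around every vertex. Write $g_k(G)$ for the number of rotation systems of genus $k$. The sequence $g_0(G), g_1(G), \dots$ is the \emph{genus distribution} of $G$, introduced by Gross and Furst \cite{GF}, and $\Gamma_G(x) = \sum_k g_k(G) x^k$ is the \emph{genus polynomial}.

Gross, Robbins and Tucker \cite{GRT} conjectured in 1989 that genus distributions are log-concave, meaning that $g_k^2 \geq g_{k-1} g_{k+1}$ for all $k$. This has been verified for many explicit families, among them bouquets \cite{GRT}, closed-end ladders \cite{FGS} and wheels \cite{CYwheels}. The proofs usually go through an exact formula or through real-rootedness. Stahl \cite{Stahl} conjectured that every genus polynomial is real-rooted, which was disproved by Chen and Liu \cite{CL}. The log-concavity conjecture itself was eventually disproved by Mohar \cite{MoharLC}.

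Chen and Yang \cite{CY} recently showed that these phenomena already occur for outerplanar graphs of maximum degree three, whose genus distributions had been studied algorithmically by Gross \cite{Gross}. They found infinitely many $2$-connected graphs of this kind whose genus distribution is not log-concave. They also proved that the zeros of the genus polynomials in this class are dense in the complex plane, so no region is free of zeros for the whole class. Their computations nevertheless suggested that failures of log-concavity are rare. They posed the problem \cite[Problem 1]{CY} of deciding this for a uniformly random $2$-connected outerplanar graph of maximum degree at most three.

We solve this problem here. A limit theorem for the genus would not suffice, since it only describes the terms near the mean, while log-concavity also constrains terms that are exponentially smaller. In addition, a large random graph contains copies of the known counterexamples as pieces. We first describe the genus polynomials in question, and then state our results.

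\subsection{Embeddings of outerplanar graphs}

Let $\mathcal{O}$ be the class of simple $2$-connected outerplanar graphs of maximum degree at most three. A graph $G \in \mathcal{O}$ has a unique Hamilton cycle. Drawing this cycle as a convex polygon, the other edges become \emph{chords} that neither cross nor share an endpoint. The \emph{weak dual} of $G$ is the tree $T$ whose vertices are the inner faces of this drawing, with one edge for every chord.

For a set $F$ of edges of a tree, let $\nu(F)$ be the largest size of a matching contained in $F$. Following \cite{CY}, define
\[
    Z_T(x) = \sum_{F \subseteq E(T)} x^{\nu(F)}.
\]
The next lemma is \cite[Proposition 1]{CY}. For completeness we include a short proof, which uses the rank formula for the genus as in \cite{MoharRank}.

\begin{lemma} \label{lem:dual}
If $G \in \mathcal{O}$ has weak dual $T$, then $\Gamma_G(x) = 2^{|E(T)|} Z_T(x)$.
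\end{lemma}

\begin{proof}
The boundaries $C_v$ of the inner faces $v \in V(T)$ form a basis of the cycle space of $G$. In a $2$-cell embedding of genus $g$ they therefore span the first homology of the surface over $\mathbb{F}_2$. Hence the matrix of their intersection numbers modulo $2$ has rank $2g$, and its diagonal is zero by orientability.

Since $G$ has maximum degree at most three, $C_u$ and $C_v$ are disjoint when $u \neq v$ are not adjacent in $T$, and they share exactly one chord when they are adjacent. In the latter case they cross precisely when the rotation differs from the planar one at exactly one end of this chord. Let $F \subseteq E(T)$ be the set of chords for which this happens. The intersection matrix is the adjacency matrix of the forest $F$. Deleting a vertex of degree one together with its neighbour lowers the rank by two and $\nu$ by one, so the rank is $2\nu(F)$. Finally, each $F$ arises from exactly $2^{|E(T)|}$ rotation systems.
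\end{proof}

From now on every tree has a root $\rho$. We write $d_v$ for the number of children of $v$, and call $v$ a \emph{leaf} if $d_v = 0$. Sums and products indexed by $c$ run over the children of the vertex under discussion, unless we say otherwise.

\begin{definition}
Let $T$ be a rooted tree. Put $\lambda_v = 2/3$ if some child of $v$ is a leaf, and $\lambda_v = 1$ otherwise. Working upwards from the leaves, define
\[
    J_v = 1 + \lambda_v \sum_c J_c .
\]
A \emph{twig} is a non-root vertex that has exactly one child, this child being a leaf. We write $m$ for the number of twigs, and set
\[
    J = \max_v J_v, \qquad \Delta = \max_v d_v, \qquad \Lambda = \sum_v 2^{d_v}.
\]
\end{definition}

The number $J_v$ is a discounted size of the subtree at $v$. It will measure how strongly errors can build up in a recursion for $Z_T$.

\begin{example}
The $2 \times 5$ grid belongs to $\mathcal{O}$, and its weak dual $T$ is a path on four vertices. Of the eight subsets of $E(T)$, two contain a matching of size two. Thus $Z_T(x) = 1 + 5x + 2x^2$ and $\Gamma_G(x) = 8 + 40x + 16x^2$. If $T$ is rooted at one end, the values $J_v$ are $1, \tfrac53, \tfrac83, \tfrac{11}3$, and we have $m = 1$, $\Delta = 1$ and $\Lambda = 7$.
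\end{example}

\subsection{Main Results}

Our first result is a criterion for log-concavity that applies to arbitrary polynomials. The exponents in it have not been optimised.

\begin{theorem} \label{thm:criterion}
There is an absolute constant $K_0$ with the following property. Let $K \geq K_0$ and $N > 0$, and let $P(x) = \sum_k p_k x^k$ be a polynomial with non-negative coefficients and $p_0 = 1$. Suppose that
\begin{itemize}
    \item[(a)] $P(xe^z) \neq 0$ for all $x > 0$ and all complex $z$ with $|z| \leq 1/K$;
    \item[(b)] $\log P(x) \leq KNx$ for all $x > 0$;
    \item[(c)] $|P(xe^{i\theta})| \leq P(x) \exp(-Nx\theta^2/K)$ for all $0 < x \leq 1$ and $-\pi \leq \theta \leq \pi$;
    \item[(d)] $P(x) \neq 0$ for all complex $x$ with $|x| \leq K^{76}/N$.
\end{itemize}
Then $p_k^2 > p_{k-1} p_{k+1}$ for every integer $k$ with $1 \leq k \leq P'(1)/P(1)$.
\end{theorem}

Say that a genus distribution is \emph{strictly log-concave} if $g_k^2 > g_{k-1} g_{k+1}$ for every $k$ between the minimum and the maximum genus. Applying Theorem \ref{thm:criterion} to $Z_T$ and to its reversal gives a sufficient condition for this.

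\begin{theorem} \label{thm:deterministic}
For every $0 < \eps < 1$ there is an $N_0$ such that the following holds. Let $G \in \mathcal{O}$ have a rooted weak dual with $N \geq N_0$ vertices, and put $L = N^{\eps/400}$. If
\[
    \Delta \leq (1-\eps) \log_2 N, \qquad J \leq L, \qquad \Lambda \leq LN, \qquad m \geq N/L,
\]
then the genus distribution of $G$ is strictly log-concave.
\end{theorem}

Almost all graphs in $\mathcal{O}$ satisfy these four conditions, and this settles the problem of Chen and Yang.

\begin{theorem} \label{thm:random}
Let $G_n$ be chosen uniformly at random from the simple $2$-connected outerplanar graphs on the vertex set $\{1, \dots, n\}$ with maximum degree at most three. With probability tending to one as $n \to \infty$, the genus distribution of $G_n$ is strictly log-concave.
\end{theorem}

The proofs draw on several established methods. Bender \cite{Bender} and Odlyzko and Richmond \cite{OR} studied coefficients far from the mean by exponential tilting. Limit theorems have been derived from zero-free regions by Lebowitz, Pittel, Ruelle and Speer \cite{LPRS} and by Michelen and Sahasrabudhe \cite{MS}. Bounding a characteristic function by conditioning on everything except some local pieces goes back to Dobrushin and Tirozzi \cite{DT}, and is combined with zero-freeness in \cite{JPSS}. Peters and Regts \cite{PR} obtained zero-free regions from a recursion on trees. The recursion that we use is due to Chen and Yang \cite{CY}. The main new point is to control it uniformly on a sector around the entire positive axis and on a neighbourhood of infinity, in terms of the single parameter $J$.

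Section \ref{sec:criterion} proves Theorem \ref{thm:criterion} and does not involve graphs. Sections \ref{sec:trees} and \ref{sec:random} prove Theorems \ref{thm:deterministic} and \ref{thm:random} respectively.

\section{Zeros and log-concavity} \label{sec:criterion}

We use the Borel--Carath\'eodory inequality in the following form. If $f(z) = \sum_{j \geq 1} f_j z^j$ is analytic on $|z| \leq r$ and $\re f \leq M$ there, then
\begin{equation} \label{eq:BC}
    |f_j| \leq 2M r^{-j} \qquad \text{for all } j \geq 1.
\end{equation}
We also use the bound $1 - \cos\theta \geq \theta^2/5$ for $|\theta| \leq \pi$.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Fix $k$ as in the statement. The function $xP'(x)/P(x)$ is continuous and tends to zero as $x \to 0$, so it takes the value $k$ at some $x \in (0,1]$. Fix this $x$ and put $V = Nx$. Let $X$ be the random variable with $\Prob[X = j] = p_j x^j/P(x)$, so that $\E[X] = k$. We distinguish two cases according to the size of $V$.

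\medskip
Case 1: $V \geq K^{22}$. Let $\phi(\theta) = \E[e^{i\theta(X-k)}]$. By Fourier inversion,
\begin{equation} \label{eq:second}
    2\Prob[X = k] - \Prob[X = k-1] - \Prob[X = k+1] = \frac1\pi \int_{-\pi}^{\pi} (1 - \cos\theta) \re \phi(\theta) \, d\theta.
\end{equation}
It suffices to show that this is positive. Indeed, the inequality of arithmetic and geometric means then gives $\Prob[X=k]^2 > \Prob[X=k-1]\Prob[X=k+1]$, and the powers of $x$ cancel.

By (a), the function $f(z) = \log\big(P(xe^z)/P(x)\big)$ with $f(0) = 0$ is analytic on $|z| \leq 1/K$. Since $P(x) \geq 1$, condition (b) gives $\re f \leq \log P(ex) \leq 3KV$ on this disc. Hence its Taylor coefficients satisfy $|f_j| \leq 6K^{j+1}V$ by \eqref{eq:BC}. They are real, and $f_1 = k$. For $|\theta| \leq 1/(2K)$ we therefore have
\[
    \phi(\theta) = \exp\big(-f_2\theta^2 + R(\theta)\big), \qquad |f_2| \leq 6K^3V, \qquad |R(\theta)| \leq 12K^4V|\theta|^3.
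\]
Put $\theta_0 = \tfrac13 K^{-4/3}V^{-1/3}$ and $\theta_1 = (K^3V)^{-1/2}$. For large $K$ we have $\theta_1 \leq \theta_0 \leq 1/(2K)$.

If $|\theta| \leq \theta_0$ then $|R(\theta)| \leq 1$, so $\re\phi(\theta) > 0$. If $|\theta| \leq \theta_1$ then moreover $\re\phi(\theta) \geq e^{-7}\cos 1$. The range $|\theta| \leq \theta_0$ thus contributes at least $c\,\theta_1^3 \geq cV^{-2}$ to the integral in \eqref{eq:second}, for an absolute constant $c > 0$. By (c), the remaining range contributes at most
\[
    4\pi \exp(-V\theta_0^2/K) = 4\pi \exp\big(-\tfrac19 V^{1/3}K^{-11/3}\big) \leq 4\pi \exp\big(-\tfrac19 V^{1/6}\big)
\]
in absolute value. As $V \geq K_0^{22}$, the integral is positive when $K_0$ is large enough.

\medskip
Case 2: $V < K^{22}$. By Jensen's inequality and (b),
\[
    k \leq \log \E[e^X] \leq \log P(ex) \leq 3KV < K^{24}.
\]
We show that in this range the coefficients of $P$ are close to those of an exponential. Taking $\theta = \pi$ in (c) and comparing first order terms at zero gives $p_1 \geq N/K$. Put $r = K^{76}/N$, so that $p_1 r \geq K^{75}$.

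By (d), we can write $\log P(w) = p_1 w + \sum_{j \geq 2} c_j w^j$ for $|w| \leq r$. By (b) and \eqref{eq:BC} we have $|c_j| \leq 2KNr^{1-j}$. Consequently $P(y/p_1) = e^y e^{h(y)}$, where the coefficients of $h$ are bounded in absolute value by those of
\[
    H(y) = \sum_{j \geq 2} 2K^2 (p_1 r)^{1-j} y^j.
\]
Extracting the coefficient of $y^\ell$ for $0 \leq \ell \leq 2k$, and using $\ell!/(\ell-i)! \leq (2k)^i$, we obtain
\[
    \left| \frac{\ell!\, p_\ell}{p_1^\ell} - 1 \right| \leq \sum_{i \geq 1} (2k)^i [y^i] e^{H(y)} = e^{H(2k)} - 1.
\]
Since $k < K^{24}$, we have $H(2k) \leq 16k^2K^{-73} \leq 16/(Kk)$. For $K \geq 640$ the right hand side above is therefore at most $\eta = 1/(20k)$. It follows that $p_{k-1}, p_k, p_{k+1}$ are positive and
\[
    \frac{p_k^2}{p_{k-1}p_{k+1}} \geq \frac{k+1}{k} \left( \frac{1-\eta}{1+\eta} \right)^2 \geq \left(1 + \frac1k\right)\left(1 - \frac1{5k}\right) > 1. \qedhere
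\]
\end{proof}

\section{Zero-free regions for genus polynomials} \label{sec:trees}

In this section $T$ is a rooted tree with $N \geq 2$ vertices. Our aim is to check the hypotheses of Theorem \ref{thm:criterion}. For $x \in \mathbb{C}$, define $s_v = s_v(x)$ from the leaves upwards by
\begin{equation} \label{eq:rec}
    s_v = 1 + 2x \Big( \prod_c \Big(1 + \frac1{s_c}\Big) - 1 \Big),
\end{equation}
for as long as no value is zero. Thus $s_v = 1$ at a leaf, and $s_v \geq 1$ everywhere when $x > 0$. The following is a restatement of \cite[Lemma 1]{CY}.

\begin{lemma} \label{lem:product}
If every $s_v$ is non-zero, then
\[
    Z_T(x) = \frac{1 + s_\rho}{2} \prod_{v \neq \rho} s_v.
\]
\end{lemma}

\begin{proof}
Let $F$ be a set of edges in the subtree at $v$. Say that $F$ \emph{covers} $v$ if every maximum matching in $F$ meets $v$. Let $B_v$ be the sum of $x^{\nu(F)}$ over the sets that cover $v$, and let $A_v$ be the sum over the other sets.

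Write $F_c$ for the part of $F$ in the subtree at a child $c$. Then $\nu(F) = \sum_c \nu(F_c) + 1$ if there is a child $c$ such that $vc \in F$ and $F_c$ does not cover $c$. Otherwise $\nu(F) = \sum_c \nu(F_c)$. The first case occurs exactly when $F$ covers $v$. Hence
\[
    A_v = \prod_c (A_c + 2B_c), \qquad B_v = x \Big( \prod_c 2(A_c + B_c) - A_v \Big).
\]
By induction this gives $A_v + 2B_v = s_v A_v$ and $A_v = \prod_c s_c A_c$. The lemma follows since $Z_T = A_\rho + B_\rho$.
\end{proof}

In particular, $Z_T(x) \neq 0$ whenever all the $s_v$ are non-zero and $s_\rho \neq -1$. Near the origin this is easy to check.

\begin{lemma} \label{lem:origin}
We have $Z_T(x) \neq 0$ for all complex $x$ with $|x| \leq 1/(16\Delta 2^\Delta)$. Also, $\log Z_T(x) \leq 2\Lambda x$ for all $x > 0$.
\end{lemma}

\begin{proof}
For the first claim we show by induction that $|s_v - 1| \leq 1/(2\Delta)$. If this holds for the children of $v$, then $|1 + 1/s_c| \leq 2 + 1/\Delta$. The product in \eqref{eq:rec} then has modulus at most $2^{\Delta+1}$, and so $|s_v - 1| \leq 8 \cdot 2^\Delta |x| \leq 1/(2\Delta)$.

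For $x > 0$ we have $1 \leq s_v \leq 1 + 2x \cdot 2^{d_v}$, and Lemma \ref{lem:product} gives the second claim.
\end{proof}

To reach the other two regions, we expand the product in \eqref{eq:rec} as a sum of positive terms and view the effect of a perturbation as an average. This requires two elementary estimates.

\begin{lemma} \label{lem:average}
\begin{itemize}
    \item[(i)] Let $Y$ be a complex random variable with $|Y| \leq \beta \leq 1/4$, and let $|\xi| \leq 1/10$. Then $\E[e^Y] + \xi = e^\eps$ for some $\eps$ with $|\eps| \leq \E|Y| + 3\beta^2 + 2|\xi|$.
    \item[(ii)] Let $u_1, \dots, u_d \in (0,1]$ with $u_1 = 1$. Choose a non-empty set $I \subseteq \{1, \dots, d\}$ with probability proportional to $\prod_{j \in I} u_j$. Then $\Prob[j \in I] \leq 2/3$ for every $j \neq 1$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), put $w = \E[e^Y] - 1 + \xi$. Then $|w| \leq \E|Y| + \beta^2 + |\xi| \leq \tfrac54\beta + |\xi| < \tfrac12$. It follows that $|w|^2 \leq 2\beta^2 + |\xi|$, and we conclude using $|\log(1+w)| \leq |w| + |w|^2$.

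For (ii), put $\Pi = \prod_i (1+u_i)$, so that $\Pi \geq 2(1+u_j)$. Then
\[
    \Prob[j \in I] = \frac{u_j}{1+u_j} \cdot \frac{\Pi}{\Pi - 1} \leq \frac{2u_j}{1+2u_j} \leq \frac23. \qedhere
\]
\end{proof}

Part (ii) is the reason for the factor $\lambda_v$ in the definition of $J_v$. Below we use repeatedly that $\lambda_v \sum_c J_c = J_v - 1$, and hence that $\sum_c J_c \leq \tfrac32 (J-1)$.

\begin{lemma} \label{lem:sector}
We have $Z_T(xe^z) \neq 0$ for all $x > 0$ and all complex $z$ with $|z| \leq 1/(100J^2)$.
\end{lemma}

\begin{proof}
We show by induction that $s_v(xe^z) = s_v(x) e^{\eps_v}$ with $|\eps_v| \leq 2|z|J_v$, where $\eps_v = 0$ at leaves. This suffices, as every $s_v(xe^z)$ then has positive real part.

Let $v$ be a non-leaf and put $u_c = 1/s_c(x) \in (0,1]$. Expanding \eqref{eq:rec} gives
\[
    s_v(xe^z) = 1 + 2x \sum_{I \neq \emptyset} \Big( \prod_{c \in I} u_c \Big) \exp\Big( z - \sum_{c \in I} \eps_c \Big),
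\]
where $I$ runs over the non-empty sets of children. Thus $s_v(xe^z)/s_v(x) = \E[e^Y]$ for the following random variable $Y$. With probability $1/s_v(x)$ we set $Y = 0$. Otherwise we choose $I \neq \emptyset$ with probability proportional to $\prod_{c \in I} u_c$, and set $Y = z - \sum_{c \in I} \eps_c$.

A leaf child has $u_c = 1$ and $\eps_c = 0$. By Lemma \ref{lem:average}(ii), every non-leaf child lies in $I$ with probability at most $\lambda_v$. Therefore
\[
    \E|Y| \leq |z| + 2|z|\lambda_v \sum_c J_c = 2|z|J_v - |z|, \qquad |Y| \leq 3|z|J.
\]
Since $3(3|z|J)^2 \leq |z|$, Lemma \ref{lem:average}(i) with $\xi = 0$ completes the induction.
\end{proof}

Near infinity the vertices fall into two classes, according to whether $s_v$ stays bounded or grows linearly in $x$.

\begin{lemma} \label{lem:infinity}
We have $Z_T(x) \neq 0$ for all complex $x$ with $|x| \geq 1000J^4$.
\end{lemma}

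\begin{proof}
Working upwards, call a vertex \emph{heavy} if it has a light child, and \emph{light} otherwise. Leaves are light, so $\lambda_v = 1$ at every light vertex. Define positive numbers $\sigma_v$ by
\[
    \sigma_v = 1 + 2\sum_c \frac1{\sigma_c} \quad (v \text{ light}), \qquad
    \sigma_v = 2\Big( \prod_{c \text{ light}} \Big(1 + \frac1{\sigma_c}\Big) - 1 \Big) \quad (v \text{ heavy}).
\]
We first show by induction that
\begin{equation} \label{eq:sigma}
    1 \leq \sigma_v \leq J_v \quad (v \text{ light}), \qquad \sigma_v \geq 2/J_v \quad (v \text{ heavy}).
\end{equation}
If $v$ is light then its children are heavy, so $\sigma_v \leq 1 + \sum_c J_c = J_v$. If $v$ has a leaf child then $\sigma_v \geq 2$. If $v$ is heavy and has no leaf child, then for a light child $c$ we have $\sigma_v \geq 2/\sigma_c \geq 2/J_c \geq 2/J_v$. This proves \eqref{eq:sigma}.

Now put $\gamma = 40J^2/|x| \leq 1/(25J^2)$. We claim that there are numbers $\eps_v$, equal to zero at leaves, with $|\eps_v| \leq \gamma J_v$ and
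\[
    s_v = \sigma_v e^{\eps_v} \quad (v \text{ light}), \qquad s_v = x\sigma_v e^{\eps_v} \quad (v \text{ heavy}).
\]
The claim implies the lemma. Indeed, it shows that no $s_v$ is zero, that $\re s_\rho > 0$ if the root is light, and that $|s_\rho| \geq |x|/J > 1$ if the root is heavy.

Suppose that the claim holds for the children of a non-leaf $v$. By \eqref{eq:sigma}, each heavy child has $|1/s_c| \leq J_c/|x|$. The sum $U$ of these moduli is therefore at most $3J/(2|x|) \leq 1$. Writing $\Pi_h = \prod_{c \text{ heavy}} (1 + 1/s_c)$, we get
\begin{equation} \label{eq:heavy}
    |\Pi_h - 1| \leq 2U \leq \frac{3J}{|x|}, \qquad \Big| \Pi_h - 1 - \sum_{c \text{ heavy}} \frac1{s_c} \Big| \leq U^2 \leq \frac{9J^2}{4|x|^2}.
\end{equation}

Case 1: $v$ is light. By \eqref{eq:rec} and \eqref{eq:heavy}, the value $s_v$ differs from $1 + 2\sum_c e^{-\eps_c}/\sigma_c$ by at most $5J^2/|x|$. Let $Y = 0$ with probability $1/\sigma_v$, and $Y = -\eps_c$ with probability $2/(\sigma_c\sigma_v)$ for each child $c$. Then
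\[
    s_v/\sigma_v = \E[e^Y] + \xi, \qquad |\xi| \leq 5J^2/|x|.
\]

Case 2: $v$ is heavy. Put $\Pi_l = \prod_{c \text{ light}} (1 + 1/s_c)$. Choose a non-empty set $I$ of light children with probability proportional to $\prod_{c \in I} 1/\sigma_c$, and let $Y = -\sum_{c \in I} \eps_c$. Then $2(\Pi_l - 1) = \sigma_v \E[e^Y]$, and \eqref{eq:rec} becomes
\[
    \frac{s_v}{x\sigma_v} = \E[e^Y] + \xi, \qquad \xi = \frac1{x\sigma_v} + \frac{2\Pi_l}{\sigma_v}(\Pi_h - 1).
\]
We have $|\E[e^Y]| \leq 2$, so $2|\Pi_l|/\sigma_v \leq 2/\sigma_v + 2 \leq 3J$ by \eqref{eq:sigma}. With \eqref{eq:heavy} this gives $|\xi| \leq 10J^2/|x|$.

In both cases $|\xi| \leq \gamma/4$ and $|Y| \leq \tfrac32\gamma J$. We also have
\[
    \E|Y| \leq \gamma\lambda_v\sum_c J_c = \gamma(J_v - 1),
\]
where we use Lemma \ref{lem:average}(ii) if $v$ has a leaf child. Since $3(\tfrac32\gamma J)^2 \leq \gamma/2$, Lemma \ref{lem:average}(i) gives $|\eps_v| \leq \gamma J_v$, which proves the claim.
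\end{proof}

It remains to bound $Z_T$ away from the positive axis. For this we fix the edges outside the twigs and sum over the local choices at the twigs.

\begin{lemma} \label{lem:decay}
For all $x > 0$ and $-\pi \leq \theta \leq \pi$ we have
\[
    |Z_T(xe^{i\theta})| \leq Z_T(x) \exp\big( -\tfrac1{45}\, m \min\{x, 1/x\}\, \theta^2 \big).
\]
\end{lemma}

\begin{proof}
For $1 \leq j \leq m$, let $e_j$ be the edge from the $j$th twig to its parent, and let $e_j'$ be the edge to its child. These $2m$ edges are distinct, and we write $E_0$ for the set of all other edges of $T$.

Call the $j$th twig \emph{active} in $F \subseteq E(T)$ if $e_j \in F$ and $e_j' \notin F$. An inactive twig has three possible states. If $e_j' \in F$, then some maximum matching contains $e_j'$, so deleting $e_j$ and $e_j'$ from $F$ lowers $\nu$ by exactly one. Summing over the three states therefore gives a factor $1 + 2x$. Grouping the sets $F$ by their set $I$ of active twigs, we obtain
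\[
    Z_T(x) = \sum_I (1+2x)^{m-|I|} Z_I(x), \qquad Z_I(x) = \sum_{F \subseteq E_0} x^{\nu(F \cup \{e_j : j \in I\})}.
\]
Choose $I$ at random, with probability proportional to its term in the first sum. Each $Z_I$ has non-negative coefficients, so
\[
    \frac{|Z_T(xe^{i\theta})|}{Z_T(x)} \leq \E\big[\eta^{m-|I|}\big], \qquad \text{where } \eta = \frac{|1 + 2xe^{i\theta}|}{1+2x} \leq 1.
\]
Adding an edge raises $\nu$ by zero or one, so $Z_{I \cup \{j\}}(x) \leq (1+2x)Z_I(x)$. Hence each twig is inactive with probability at least $1/2$, conditionally on which of the other twigs are active. Revealing the twigs one at a time gives $\E[\eta^{m-|I|}] \leq \big(\tfrac{1+\eta}2\big)^m$. Finally, $\eta^2 = 1 - 4x(1-\cos\theta)/(1+2x)^2$, and so
\[
    \frac{1+\eta}2 \leq 1 - \frac{x(1-\cos\theta)}{(1+2x)^2} \leq 1 - \frac{\min\{x,1/x\}\,\theta^2}{45}. \qedhere
\]
\end{proof}

We now combine these estimates.

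\begin{proof}[Proof of Theorem \ref{thm:deterministic}]
Let $T$ be the weak dual, and write $Z_T(x) = \sum_{k=0}^{D} a_k x^k$ with $D = \nu(E(T)) \leq N$. We have $a_0 = 1$, and $a_k > 0$ for $0 \leq k \leq D$. By Lemma \ref{lem:dual}, it is enough to prove that $a_k^2 > a_{k-1}a_{k+1}$ for $1 \leq k \leq D-1$.

Put $K = 1000L^4 = 1000N^{\eps/100}$, which exceeds $K_0$ for large $N$. We apply Theorem \ref{thm:criterion} to $Z_T$ and to its normalised reversal
\[
    Z^*(x) = \frac{x^D Z_T(1/x)}{a_D} = \prod_{j=1}^{D} (1 - \zeta_j x),
\]
where $\zeta_1, \dots, \zeta_D$ are the zeros of $Z_T$.

Conditions (a) and (c) hold for both polynomials by Lemmas \ref{lem:sector} and \ref{lem:decay}, since $K \geq 100J^2$ and $m/45 \geq N/K$. For $Z_T$, conditions (b) and (d) follow from Lemma \ref{lem:origin}, because $2\Lambda \leq KN$ and, for large $N$,
\[
    \frac{N}{16\Delta 2^\Delta} \geq \frac{N^\eps}{16\log_2 N} \geq K^{76}.
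\]
For $Z^*$, Lemma \ref{lem:infinity} gives $|\zeta_j| < K$ for every $j$. Thus $\log Z^*(x) \leq KNx$ for $x > 0$, and $Z^*$ has no zero with $|x| \leq 1/K$. This gives (b) and (d), because $K^{77} \leq N$ for large $N$.

Let $\mu = Z_T'(1)/Z_T(1)$. The corresponding quantity for $Z^*$ is $D - \mu$. Theorem \ref{thm:criterion} therefore gives the required inequality for $1 \leq k \leq \mu$ and for $1 \leq D-k \leq D-\mu$. These two ranges cover all of $1 \leq k \leq D-1$.
\end{proof}

\section{Asymptotics of random outerplanar graphs} \label{sec:random}

We finish by estimating $m$, $J$, $\Delta$ and $\Lambda$ for a random graph. It is convenient to encode the chords by brackets.

A \emph{word} is a string of dots and correctly matched brackets in which no opening bracket is immediately followed by a closing one. The \emph{tree} of a word has a root and one further vertex for each matched pair of brackets. The parent of a pair is the innermost pair enclosing it, or the root if there is none. For instance, every occurrence of the string $((\bullet))$ gives a twig.

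Let $S_n$ be the number of words of length $n$. These numbers were studied by Stein and Waterman \cite{SW}. Decomposing at the first symbol shows that $S(t) = \sum_{n \geq 0} S_n t^n$ satisfies
\[
    S = 1 + tS + t^2 S(S-1).
\]
The discriminant of this quadratic is $(1 - 3t + t^2)(1 + t + t^2)$. Its unique zero of smallest modulus is the simple zero
\[
    q = \frac{3 - \sqrt5}{2} = 0.3819\dots, \qquad \text{which satisfies } (1-q)^2 = q.
\]
So $S$ has a square-root singularity at $q$, and singularity analysis \cite[Chapter VI]{FS} gives
\begin{equation} \label{eq:count}
    S_n = \Theta\big(q^{-n} n^{-3/2}\big), \qquad S(q) = 1/q.
\end{equation}

Let $W$ be a random non-empty word, chosen with probability proportional to $q^{|W|}$, where $|W|$ denotes the length. By \eqref{eq:count} we have
\begin{equation} \label{eq:length}
    \Prob[|W| = n] = \Theta(n^{-3/2}).
\end{equation}
Conditioned on $|W| = n$, the word is uniform among those of length $n$. We denote such a uniform word by $W_n$.

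A word with $d \geq 1$ outermost pairs of brackets is a concatenation of $d+1$ possibly empty runs of dots and $d$ bracketed non-empty words. Given $d$, these pieces of $W$ are independent, and the enclosed words are copies of $W$. The total weight of the non-empty words is $S(q) - 1 = (1-q)/q$. The root therefore has $d \geq 1$ children with probability
\[
    \frac{q}{1-q} \cdot \frac{\big(q(1-q)\big)^d}{(1-q)^{d+1}} = q^d,
\]
and it has no children with probability $1 - q/(1-q) = q$. Thus the tree of $W$ is a Galton--Watson tree with this offspring distribution.

\begin{lemma} \label{lem:twigs}
With probability $1 - o(1)$, the tree of $W_n$ has $m \geq q^5 n/10$.
\end{lemma}

\begin{proof}
Inserting $((\bullet))$ at any position of a word gives another word. So, conditioned on $W$ beginning with any given string, the next five symbols are $((\bullet))$ with probability at least $q^5$.

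For $1 \leq j \leq \lfloor n/5 \rfloor$, call $j$ a success if the $j$th block of five symbols of $W$ is $((\bullet))$, or if $|W| < 5(j-1)$. The number of successes stochastically dominates a binomial variable with parameters $\lfloor n/5 \rfloor$ and $q^5$. By Chernoff's bound it is smaller than $q^5n/10$ with probability $e^{-\Omega(n)}$. When $|W| = n$, every success gives a twig, and the lemma follows from \eqref{eq:length}.
\end{proof}

\begin{lemma} \label{lem:J}
There is a constant $C$ such that, with probability $1 - o(1)$, the tree of $W_n$ has $J \leq C\log n$.
\end{lemma}

\begin{proof}
Let $T$ be the tree of $W$. Independently \emph{block} each vertex $v$ with probability $1 - \lambda_v$, and let $Q$ be the set of vertices that have no blocked proper ancestor. The definition of $J_v$ gives $J_\rho = \E[\,|Q| \mid T\,]$.

We show that $|Q|$ has an exponential tail. A non-leaf vertex has on average $1/(1-q) < 2$ children. Each of them is a leaf with probability $q$, so on average exactly one is a non-leaf. Explore the non-leaf vertices of $Q$ one at a time. For the $j$th of them, let $X_j$ be its number of children, and let $Y_j$ be its number of non-leaf children that lie in $Q$. We may regard the pairs $(X_j, Y_j)$ as the start of an independent and identically distributed sequence with exponential tails.

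We have $\E[X_j] < 2$. We also have $\E[Y_j] < 1$, since with positive probability a vertex has both a leaf child and a non-leaf child and is blocked. If $|Q| > 2k+1$, then either the exploration lasts more than $k$ steps, so that $\sum_{j \leq k} Y_j \geq k$, or else $\sum_{j \leq k} X_j > 2k$. Both events have probability $e^{-\Omega(k)}$ by Chernoff's bound.

By Jensen's inequality, there is therefore a constant $\alpha > 0$ with $\E[e^{\alpha J_\rho}] \leq \E[e^{\alpha|Q|}] < \infty$. Given that $T$ has a $j$th vertex in depth-first order, the subtree at this vertex is distributed as $T$. If $|W| = n$ then $T$ has at most $n$ vertices. A union bound and Markov's inequality give
\[
    \Prob[\, J > C\log n \text{ and } |W| = n \,] = O(n^{1 - \alpha C}).
\]
By \eqref{eq:length}, it suffices to take $C = 3/\alpha$.
\end{proof}

For the degrees we cannot afford to lose a power of $n$ in the conditioning, so we count directly.

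\begin{lemma} \label{lem:degrees}
With probability $1 - o(1)$, the tree of $W_n$ has $\Delta \leq \tfrac45 \log_2 n$ and $\Lambda \leq n\log n$.
\end{lemma}

\begin{proof}
For $d \geq 1$, let $S_{\ell,d}$ be the number of words of length $\ell$ whose root has $d$ children. Given that the root of $W$ has $d$ children, $W$ consists of $2d+1$ independent pieces. Each piece has length $j \geq 1$ with probability $O(j^{-3/2})$. If $|W| = \ell$, then some piece has length at least $\ell/(2d+1)$. Choosing this piece and conditioning on the others, we see that
\[
    \Prob[\, |W| = \ell \text{ and } d_\rho = d \,] = O\big(q^d d^{5/2} \ell^{-3/2}\big).
\]
Hence $S_{\ell,d} = O(d^{5/2} q^{d-\ell} \ell^{-3/2})$, uniformly in $\ell$ and $d$.

Now take a word of length $n$ with a distinguished vertex that has $d$ children. Replace the word enclosed by this vertex with a single marked dot, where the root is considered to enclose the whole word. The original object can be recovered from the marked word and the removed word. By \eqref{eq:count}, the expected number of vertices with $d$ children in the tree of $W_n$ is therefore at most
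\begin{align*}
    \frac1{S_n} \sum_{\ell=1}^{n} (n-\ell+1) S_{n-\ell+1} S_{\ell,d}
    &= O\Big( n^{3/2} d^{5/2} q^d \sum_{\ell=1}^n (n-\ell+1)^{-1/2} \ell^{-3/2} \Big) \\
    &= O\big( n d^{5/2} q^d \big).
\end{align*}
Since $2q < 1$, this gives $\E[\Lambda] = O(n)$. Since $q^{4/5} < 0.47$, the expected number of vertices with more than $\tfrac45\log_2 n$ children tends to zero. Both claims follow from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
A labelled graph in $\mathcal{O}$ with $n$ vertices has a unique Hamilton cycle, so it can be drawn on a fixed convex $n$-gon in exactly $2n$ ways. Up to isomorphism, $G_n$ is therefore obtained by choosing uniformly a set of pairwise disjoint diagonals of this polygon.

Read the corners in order, writing a dot for a corner on no diagonal and a matched pair of brackets for the two ends of each diagonal. This is a bijection onto the words of length $n$ in which the first and last symbols are not matched to each other. The tree of the word is the weak dual, rooted at the face that contains the side joining the last corner to the first.

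There are $S_{n-2}$ excluded words. At least as many words of length $n$ begin with two dots, so the excluded words make up at most half of the total. Lemmas \ref{lem:twigs}, \ref{lem:J} and \ref{lem:degrees} thus apply to the weak dual of $G_n$. With probability $1 - o(1)$, its number of vertices $N$ satisfies $q^5n/10 \leq m \leq N \leq n$, and
\[
    \Delta \leq \tfrac9{10}\log_2 N, \qquad J = O(\log N), \qquad \Lambda = O(N\log N), \qquad m = \Omega(N).
\]
Theorem \ref{thm:deterministic} with $\eps = 1/10$ completes the proof.
\end{proof}

\begin{remark}
By the counterexamples in \cite{CY}, Theorem \ref{thm:random} cannot be extended to all large graphs in $\mathcal{O}$. Chen and Yang also ask the corresponding question for the random graph $G(n,p)$ \cite[Problem 2]{CY}, which we do not answer. Theorem \ref{thm:criterion} applies to any polynomial, but our zero-free regions depend on the recursion \eqref{eq:rec}, and hence on the tree structure of an outerplanar graph.
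\end{remark}

\end{document}
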